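\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Embedding rational homology balls]{Embedding rational homology balls by moving one blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Park--Park--Shin that the rational homology ball $B_{p,q}$ embeds smoothly in a neighborhood of the $\delta$-half linear chain. Blow up the minimal resolution of $\frac{1}{p}(1,q)$ at a point of a coordinate axis and delete the proper transform of that axis. For one choice of the point the result is the $\delta$-half plumbing, for another it contains $B_{p,q}$, and its diffeomorphism type does not depend on the choice.
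\end{abstract}

\maketitle

\section{Introduction}

For coprime integers $1 \le q < p$, let $B_{p,q}$ be the Milnor fiber of the $\mathbb{Q}$-Gorenstein smoothing of the cyclic quotient singularity $\frac{1}{p^2}(1,pq-1)$. It is a rational homology ball bounded by $L(p^2,pq-1)$. The rational blow-down of Fintushel--Stern~\cite{FS} and J.~Park~\cite{JPark} glues this ball in place of a neighborhood of the linear chain of $2$-spheres corresponding to $p^2/(pq-1)$.

One would like to find $B_{p,q}$ in $4$-manifolds that are not presented as rational blow-downs. Khodorovskiy~\cite{Kho} used Kirby calculus to find $B_{n,1}$ near any sphere of self-intersection $-n-1$. H.~Park--J.~Park--Shin~\cite{PPS} extended her result to all $(p,q)$. They replaced the sphere by the \emph{$\delta$-half linear chain} (Definition~\ref{definition:delta}), whose dual graph is
\begin{equation}\label{equation:half}
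\begin{tikzpicture}[baseline=0pt,font=\scriptsize]
\draw (0,0)--(0.6,0);
\draw[dotted] (0.6,0)--(1.4,0);
\draw (1.4,0)--(3.5,0);
\fill (0,0) circle (1.8pt) node[above=2pt] {$-c_1$};
\fill (2,0) circle (1.8pt) node[above=2pt] {$-c_{k-1}$};
\fill (3.5,0) circle (1.8pt) node[above=2pt] {$-c_k-1$};
\end{tikzpicture}
\end{equation}
where $p/q=[c_1,\dotsc,c_k]$ is the Hirzebruch--Jung continued fraction. The purpose of this paper is to give a short proof of their theorem.

\begin{maintheorem}[Corollary~\ref{corollary:main}]
Let $1 \le q<p$ be coprime. The ball $B_{p,q}$ embeds smoothly in every smooth $4$-manifold that contains the $\delta$-half linear chain corresponding to $p^2/(pq-1)$.
\end{maintheorem}

The proof in \cite{PPS} runs a sequence of flips of complex $3$-folds. Owens~\cite{Owens} gave a topological proof. He writes both manifolds as double branched covers of $B^4$ and compares the branch surfaces by band moves and an induction on the Stern--Brocot tree; the classification of symplectic fillings by Lisca~\cite{Lisca} identifies his ball with the Milnor fiber. Larger families of embeddings were obtained by Park--Shin--Urz\'ua~\cite{PSU} using antiflips, and by Evans--Urz\'ua~\cite{EU} using almost toric fibrations.

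Our proof uses a single blow-up and works directly with the equation of the Milnor fiber. Let $R$ be the minimal resolution of $\frac1p(1,q)$, and let $A \cong \CC$ be the coordinate axis that meets the last exceptional curve, at the point $0 \in A$. Blow up $t \in A$, delete the proper transform of $A$, and call the result $R_t$. Then
\[
B_{p,q} \ \subset\ R_1 \ \cong\ R_0 \ =\ \text{the open plumbing of \eqref{equation:half}}.
\]
The inclusion is given by monomials. The diffeomorphism comes from sliding the point along $A$. The equality holds because blowing up a point of the last curve lowers its self-intersection number by one.

The strategy of finding the ball in a deformation of the plumbing is that of \cite{PPS}. Our contribution is to write such a deformation down, so that no flips are needed. The operation producing $R_t$ is an \emph{affine modification}, and it is well known that surfaces $xy=P(z)$ arise from the plane by affine modification; see Kaliman--Zaidenberg~\cite{KZ}. Descriptions of Milnor fibers as complements of proper transforms in blown-up surfaces also appear in de~Jong--van~Straten~\cite{dJvS} and N\'emethi--Popescu-Pampu~\cite{NPP}.

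Section~\ref{section:chains} fixes the standard models of the chain, the plumbing and the ball. In Section~\ref{section:blow-up} we construct $R_t$ and show that $R_1$ is diffeomorphic to the open plumbing. In Section~\ref{section:embedding} we embed the ball in $R_1$.

\section{Linear chains, plumbings and rational homology balls}
\label{section:chains}

This section contains only definitions and known facts. We fix coprime integers $1 \le q<p$.

\subsection{Hirzebruch--Jung continued fractions}

Write $[e]=e$ and $[e_1,\dotsc,e_k]=e_1-1/[e_2,\dotsc,e_k]$. Every rational number greater than $1$ has a unique such expansion with integers $e_i \ge 2$. The corresponding \emph{linear chain} consists of embedded $2$-spheres of self-intersections $-e_1,\dotsc,-e_k$, where consecutive spheres meet once transversely and the others are disjoint.

Let $p/q=[c_1,\dotsc,c_k]$. The usual matrix form of this expansion is
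\begin{equation}\label{equation:matrix}
\begin{pmatrix} c_1&-1\\ 1&0\end{pmatrix}\dotsm
\begin{pmatrix} c_k&-1\\ 1&0\end{pmatrix}
=\begin{pmatrix} p&-s\\ q&-m\end{pmatrix},
\qquad qs-pm=1.
\end{equation}
This defines the integers $s$ and $m$, and transposition gives $p/s=[c_k,\dotsc,c_1]$.

\subsection{The $\delta$-half linear chain}

The \emph{dot diagram} of $n/a=[e_1,\dotsc,e_k]$ is a staircase with $e_i-1$ dots in row $i$, each row starting below the end of the previous one. By Riemenschneider~\cite{Rie}, its transpose is the diagram of $n/(n-a)$.

\begin{definition}[Park--Park--Shin~\cite{PPS}]\label{definition:delta}
Let $\delta$ be the middle dot in the staircase of $p^2/(pq-1)$. The \emph{$\delta$-half linear chain} is the chain whose diagram consists of the dots up to and including $\delta$.
\end{definition}

In \cite{PPS} the dot $\delta$ is specified by starting from the middle dot of $[4]$ and following a recursion that adds one dot at each end of the staircase. This is the same dot. The next lemma gives the description of the chain used by Owens~\cite{Owens}, and we include a proof for completeness.

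\begin{lemma}\label{lemma:delta}
The $\delta$-half linear chain has dual graph \eqref{equation:half}.
\end{lemma}

\begin{proof}
Let $\xi=p/(p-s)=[d_1,\dotsc,d_l]$. Replacing $c_k$ by $c_k+\xi$ in \eqref{equation:matrix} changes the first column of the product to $(p+s\xi,q+m\xi)$. Hence
\[
[c_1,\dotsc,c_{k-1},c_k+d_1,d_2,\dotsc,d_l]=\frac{p+s\xi}{q+m\xi}=\frac{p^2}{pq-1};
\]
cf.~\cite[Lemma~3.1]{Owens}. The diagrams of $p/s$ and $p/(p-s)$ have the same number of dots, namely $N=\sum(c_i-1)=\sum(d_j-1)$. So the diagram of $p^2/(pq-1)$ has $2N+1$ dots. Its first $k-1$ rows hold $N+1-c_k$ of them, so the middle dot is the $c_k$-th dot of row $k$.
\end{proof}

\begin{example}\label{example:75}
For $p/q=7/5=[2,2,3]$ we have $s=3$, $m=2$ and $\xi=[2,4]$. Thus $49/34=[2,2,5,4]$, and the $\delta$-half linear chain is $[2,2,4]$.
\end{example}

\subsection{Plumbings in coordinates}\label{subsection:plumbing}

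Given integers $e_1,\dotsc,e_k \ge 2$, take copies $U_0,\dotsc,U_k$ of $\CC^2$ with coordinates $(u_i,v_i)$. Let $X(e_1,\dotsc,e_k)$ be the complex surface obtained by gluing $\{u_i \ne 0\} \subset U_i$ to $\{v_{i-1} \ne 0\} \subset U_{i-1}$ by
\begin{equation}\label{equation:gluing}
(u_{i-1},v_{i-1})=(u_i^{e_i}v_i,\ u_i^{-1}), \qquad i=1,\dotsc,k.
\end{equation}
Each $U_{i-1} \cup U_i$ is the line bundle of degree $-e_i$ over $\mathbb{CP}^1$, and consecutive bundles share a chart with base and fiber interchanged. This is Hirzebruch's model~\cite{Hir} of the minimal resolution of $\frac1n(1,a)$, where $n/a=[e_1,\dotsc,e_k]$. We use the classical fact that, as an oriented smooth manifold, it is the interior of the linear plumbing of disk bundles over $S^2$ with Euler numbers $-e_1,\dotsc,-e_k$; see \cite[\S III.5]{BHPV} and \cite{HNK}.

\subsection{The rational homology ball}\label{subsection:ball}

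Let the group $\mu_p$ of $p$-th roots of unity act on $\CC^3$ by
\[
\zeta\cdot(x,y,z)=(\zeta x,\zeta^{-1}y,\zeta^q z).
\]
The map $(a,b) \mapsto (a^p,b^p,ab)$ identifies the singularity $\frac1{p^2}(1,pq-1)$ with $\{xy=z^p\}/\mu_p$. Its $\mathbb{Q}$-Gorenstein smoothing has fibers $\{xy=z^p-\epsilon\}/\mu_p$; see Wahl~\cite[Example~5.9.1]{Wahl}. By definition, $B_{p,q}$ is the part of a nearby fiber cut out by a closed ball about the origin. After rescaling $x$ and $z$, it is a compact domain in
\[
M=\{(x,y,z) \in \CC^3 : xy=z^p-1\}/\mu_p .
\]
On this surface $x$ and $z$ have no common zero. In particular the action is free and $M$ is smooth.

\section{Moving a blow-up}
\label{section:blow-up}

Let $R=X(c_1,\dotsc,c_k)$, and write $(u,v)$ for the coordinates on its last chart $U_k$. By \eqref{equation:gluing}, the map $(u_i,v_i^{-1}) \mapsto (u_{i-1},v_{i-1}^{-1})$ is monomial, and its matrix of exponents is the $i$-th factor in \eqref{equation:matrix}. So a point of $U_k$ with $uv \ne 0$ also lies in $U_0$, where it has coordinates
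\begin{equation}\label{equation:first-last}
(u_0,v_0)=(u^pv^s,\ u^{-q}v^{-m}).
\end{equation}
Let $A=\{u=0\} \subset U_k$, so that $R \setminus A=U_0 \cup \dotsb \cup U_{k-1}$.

\begin{definition}
Let $W$ be a copy of $\CC^2$ with coordinates $(u,w)$, and let $E=\{u=0\} \subset W$. For $t \in \CC$, put
\[
R_t=(R \setminus A) \cup W,
\]
where $W \setminus E$ is glued to $U_k \setminus A$ by $(u,v)=(u,\ t+uw)$.
\end{definition}

Here $W$ is one of the two standard charts of the blow-up of $U_k$ at $(0,t)$, and it misses exactly the proper transform of $A$. Thus $R_t$ is the surface described in the introduction. As a set, it is the disjoint union of $R \setminus A$ and $E$.

\begin{proposition}\label{proposition:slide}
There is an orientation-preserving diffeomorphism
\[
X(c_1,\dotsc,c_{k-1},c_k+1)=R_0 \longrightarrow R_1 .
\]
\end{proposition}

\begin{proof}
Substituting $v=uw$ in \eqref{equation:gluing} gives $(u_{k-1},v_{k-1})=(u^{c_k+1}w,u^{-1})$. This proves the equality.

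Choose a compactly supported smooth function $\rho \colon U_k \to \mathbb{R}$ equal to $1$ near the segment $\{0\} \times [0,1]$. Let $\phi$ be the time-one map of the flow $\dot u=0$, $\dot v=\rho(u,v)$, extended by the identity to $R$. It is a diffeomorphism of $R$ that preserves $A$, and $\phi(u,v)=(u,1+v)$ on an open neighborhood $O$ of $(0,0)$.

Define a bijection $R_0 \to R_1$ by $\phi$ on $R \setminus A$ and by the identity on $E$. On the open set $\{(u,w) \in W : (u,uw) \in O\}$, which contains $E$, it is given by $(u,w) \mapsto (u,w)$. Hence it is everywhere an orientation-preserving local diffeomorphism.
\end{proof}

\section{The embedding of the rational homology ball}
\label{section:embedding}

It remains to find the Milnor fiber in $R_1$.

\begin{proposition}\label{proposition:open}
The surface $M$ is biholomorphic to an open subset of $R_1$.
\end{proposition}

\begin{proof}
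The open sets $\{x \ne 0\}$ and $\{z \ne 0\}$ cover $M$. Define maps on them by
\begin{align*}
f &\colon \{x \ne 0\} \to \{u_0 \ne 0\} \subset U_0, & (u_0,v_0)&=(x^p,\ x^{-q}z),\\
g &\colon \{z \ne 0\} \to \{1+uw \ne 0\} \subset W, & (u,w)&=(xz^{-s},\ yz^s).
\end{align*}
These monomials are $\mu_p$-invariant because $qs \equiv 1 \pmod p$, and $1+uw=1+xy=z^p$.

Both maps are biholomorphic. To invert $f$, choose a $p$-th root $x$ of $u_0$ and put $z=x^qv_0$, $y=(z^p-1)/x$. To invert $g$, choose a $p$-th root $z$ of $1+uw$ and put $x=uz^s$, $y=wz^{-s}$. In each case the $p$ choices form one $\mu_p$-orbit.

If $xz \ne 0$, then $g(x,y,z)$ is identified in $R_1$ with the point $(u,v)=(xz^{-s},z^p)$ of $U_k$. By \eqref{equation:first-last}, its coordinates in $U_0$ are
\[
(x^p,\ x^{-q}z^{qs-pm})=(x^p,\ x^{-q}z)=f(x,y,z).
\]
So $f$ and $g$ define a local biholomorphism $M \to R_1$. It sends $\{x \ne 0\}$ injectively into $R \setminus A$ and $\{x=0\}$ injectively into $E$, so it is injective.
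\end{proof}

\begin{theorem}\label{theorem:plumbing}
Let $V$ be the plumbing of the $\delta$-half linear chain corresponding to $p^2/(pq-1)$. Then $B_{p,q}$ has an orientation-preserving smooth embedding in the interior of $V$.
\end{theorem}

\begin{proof}
By Propositions~\ref{proposition:open} and~\ref{proposition:slide},
\[
B_{p,q} \subset M \hookrightarrow R_1 \cong X(c_1,\dotsc,c_{k-1},c_k+1).
\]
The last manifold is the interior of $V$ by Lemma~\ref{lemma:delta} and Section~\ref{subsection:plumbing}.
\end{proof}

\begin{corollary}[Park--Park--Shin~\cite{PPS}]\label{corollary:main}
The ball $B_{p,q}$ embeds smoothly in every smooth $4$-manifold $Z$ that contains the $\delta$-half linear chain corresponding to $p^2/(pq-1)$.
\end{corollary}

\begin{proof}
A regular neighborhood of the chain in $Z$ is diffeomorphic to $V$.
\end{proof}

\begin{example}[Continued from Example~\ref{example:75}]
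For $(p,q)=(7,5)$ we have $R=X(2,2,3)$, and \eqref{equation:first-last} reads $(u_0,v_0)=(u^7v^3,u^{-5}v^{-2})$. The maps $f=(x^7,x^{-5}z)$ and $g=(xz^{-3},yz^3)$ embed $B_{7,5}$ in $R_1 \cong X(2,2,4)$.
\end{example}

The case $p/q=n/1=[n]$ of Theorem~\ref{theorem:plumbing} is the following.

\begin{corollary}[{Khodorovskiy~\cite[Theorem~1.2]{Kho}}]
For $n \ge 2$, every neighborhood of a smoothly embedded $2$-sphere of self-intersection $-n-1$ contains a smoothly embedded $B_{n,1}$.
\end{corollary}

\end{document}
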